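\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz,a4wide}

\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\renewcommand{\P}{\mathcal P}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\PP}{\mathscr P\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Asymptotic and exact enumeration of idempotents\\ in diagram semigroups and algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give asymptotic formulae, with power-saving error terms, for the number of idempotents in the Jones (Temperley--Lieb), Motzkin and planar partition monoids. For example, the Jones monoid of degree $n$ has $(\kappa+O(n^{-\delta}))4^n/n^3$ idempotents, where $\kappa>0$ depends only on the parity of $n$. We also show that the exact numbers, and the meander numbers, can be computed in time $n^{O(\sqrt n)}$. For the partition, Brauer and partial Brauer monoids we obtain closed generating functions and asymptotic formulae. The results are applied to idempotent basis elements of the corresponding algebras.
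\end{abstract}

\section{Introduction}

Diagram algebras occur in invariant theory, statistical mechanics and knot theory. Each has a basis of diagrams that forms a monoid once scalars are ignored, and much of its representation theory can be read from this monoid \cite{HR,Wilcox}. The idempotents are of particular interest, since they mark the non-zero entries of the sandwich matrices of the monoid. It is therefore natural to ask how many there are.

Dolinka, East, Evangelou, FitzGerald, Ham, Hyde and Loughlin \cite{D1} characterised the idempotents of the partition, Brauer and partial Brauer monoids $\P_n,\B_n,\PB_n$, and counted them by recurrences and sums over integer partitions. Their method relies on permuting the points, and they noted that it fails for the Jones monoid $\J_n$. In a sequel with Mitchell \cite{D2}, they treated $\J_n$, the Motzkin monoid $\M_n$ and the Kauffman monoid by algorithms that take exponential time. They also observed that the meander numbers occur in the Kauffman case, and expressed the belief that no closed form exists. Kauffman \cite{Kau} has recently studied the connection with meanders from a categorical point of view. To our knowledge, neither an asymptotic formula nor a subexponential algorithm has been available for any of the planar monoids.

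In this article we supply both. Write $e(S)$ for the number of idempotents of $S$, $\PP_n$ for the planar partition monoid, and $B(n)$ for the $n$th Bell number. We prove that
\begin{align*}
e(\J_n)&\sim\kappa_{n\bmod2}\,\frac{4^n}{n^3}, &
e(\M_n)&\sim\kappa_\M\,\frac{9^n}{n^3}, &
e(\PP_n)&\sim\frac{\kappa_0}8\,\frac{16^n}{n^3},\\
e(\P_n)&\sim B(n+1)^2, &
e(\B_n)&\sim\frac{n!\,\mathrm e^{\sqrt{2n}}}{\sqrt{8\pi n}}, &
e(\PB_n)&\sim\frac{n!\,\mathrm e^{\sqrt{6n}}}{\sqrt{8\pi\mathrm e\, n}}.
\end{align*}
The constants in the first row are positive, and are given by convergent series of connection probabilities. The numbers in that row can be computed exactly in time $n^{O(\sqrt n)}$. So can the meander numbers, for which Jensen's transfer matrix method \cite{Jensen} takes exponential time. We do not obtain closed forms for the constants, or a polynomial-time algorithm. For the Kauffman monoid we determine the number of idempotents only up to a polynomial factor, in terms of the meander numbers.

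Our approach is to regard a planar idempotent as a meandric system in which several consecutive points lie on different loops. Seen from a fixed point, a large random meandric system converges to the \emph{infinite noodle} of Curien, Kozma, Sidoravicius and Tournier \cite{CKST}; see F\'eray and Th\'evenin \cite{FT}. It is shown in \cite{CKST} that the noodle has at most one infinite path. We need a quantitative counterpart of this fact, and prove it by finding Bernoulli percolation inside the system; a different analogy with percolation is developed in \cite{BGP}. Several of our arguments insert a pattern in many possible places, in the spirit of Kesten \cite{Kesten}. The algorithm combines Baker's layering technique \cite{Baker} with spanning trees having small fundamental cuts, as in \cite{Bod}. Marx and Miltzow \cite{MM} used canonical separators in a related way to count triangulations of point sets.

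Section \ref{s:pre} contains definitions and basic estimates. In Section \ref{s:char} we characterise the planar idempotents and show that few have large rank. Section \ref{s:long} contains the probabilistic estimates. The asymptotic formulae are proved in Section \ref{s:enum}, where the main result is Theorem \ref{t:main}, and the algorithm is given in Section \ref{s:exact} (Theorem \ref{t:alg}). Section \ref{s:alg} concerns the diagram algebras, and Section \ref{s:val} compares the results with known values.

\section{Preliminaries}\label{s:pre}

The elements of $\P_n$ are the set partitions of two rows of $n$ points. To form $\al\beta$, we place $\al$ above $\beta$, identify the adjacent rows, and record which outer points are connected. A \emph{transversal} is a block meeting both rows, and $\rank(\al)$ is the number of transversals. We write $\tau(\al)$ for the number of components confined to the middle row when $\al$ is multiplied by itself.

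The submonoids $\PB_n$ and $\B_n$ consist of the partitions whose blocks have size at most $2$ and exactly $2$, respectively. The partitions that can be drawn between the rows without crossings form $\PP_n$, and $\M_n=\PB_n\cap\PP_n$ and $\J_n=\B_n\cap\PP_n$. It is well known that $\PP_n\cong\J_{2n}$ \cite{HR}. If $\K_n$ is any of these monoids, $D_r(\K_n)$ denotes its set of elements of rank $r$, and $e(D_r(\K_n))$ the number of idempotents in that set.

Until the end of Section \ref{ss:planar}, $\K_n$ is $\J_n$ or $\M_n$. In the \emph{Jones case} we use the alphabet $\{+1,-1\}$, and put $s=2$ and $\gamma=\sqrt{8/\pi}$. In the \emph{Motzkin case} we use $\{+1,0,-1\}$, and put $s=3$ and $\gamma=\sqrt{27/(4\pi)}$.

A \emph{half-diagram} of length $n$ and rank $r$ is a word of length $n$ with non-negative partial sums and total sum $r$. Matching the letters $\pm1$ as brackets gives non-crossing \emph{arcs} on $\{1,\dots,n\}$. The letters $0$ are \emph{singletons}. The $r$ unmatched letters $+1$ are \emph{defects}, and these lie under no arc. Let $h(n,r)$ be the number of such half-diagrams.

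\begin{lemma}\label{l:h}
For $n\geq1$ we have $h(n,r)=O((r+1)s^nn^{-3/2})$. If $r\leq\sqrt n$, and $r\equiv n\pmod2$ in the Jones case, then
\[
h(n,r)=\gamma(r+1)s^nn^{-3/2}\big(1+O((r+1)^2/n)\big).
\]
\end{lemma}

\begin{proof}
By the cycle lemma, $h(n,r)$ is $(r+1)/(n+1)$ times the number of words of length $n+1$ with sum $r+1$. Now use the standard local estimates for binomial and trinomial coefficients.
\end{proof}

A \emph{system} of size $N$ is a pair $(a,b)$ of half-diagrams of length $N$ and rank $0$; in the Jones case $N$ is even. We place the points on the equator of a sphere, with the \emph{upper} arcs $a$ in one hemisphere and the \emph{lower} arcs $b$ in the other. The components of the resulting graph are paths and cycles. We call the cycles \emph{loops}, and write $\dist$ for the graph distance. In the Jones case all components are loops. The \emph{meander number} $\mu_m$ counts the Jones systems of size $2m$ with one loop.

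Let $\Sigma_N$ be the set of systems of size $N$, and $\Prob_N$ the uniform measure on it. This measure is invariant under rotation of the points. By Lemma \ref{l:h},
\begin{equation}\label{e:ratio}
|\Sigma_{N+j}|=O(|\Sigma_N|)\qquad\text{for each fixed $j$.}
\end{equation}
Let $q_r(N)$ be the probability that $r$ given consecutive points lie on $r$ distinct loops.

The \emph{infinite system} is obtained from two sequences of independent uniform letters indexed by $\mathbb Z$. Almost surely every non-zero letter is matched. We write $\Prob_\infty$ for its law, and define
\begin{align*}
q_r^\J&=\Prob_\infty(\text{$1,\dots,r$ lie in distinct components})&&\text{in the Jones case,}\\
q_r^\M&=\Prob_\infty(\text{$1,\dots,r$ lie on distinct finite cycles})&&\text{in the Motzkin case.}
\end{align*}
We write $q_r$ when treating both cases at once. Note that $q_r>0$, since both sequences may have $r$ letters $+1$ followed by $r$ letters $-1$ in positions $1,\dots,2r$.

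\section{Characterisation of planar idempotents}\label{s:char}

An element $\al\in D_r(\K_n)$ is determined by two arbitrary half-diagrams of rank $r$: one, $a$, records its lower row, and the other, $b$, its upper row. The defects are the ends of the transversals. We draw $a$ above a line and $b$ below it, as they appear in the middle row of the product $\al\al$; this is the interface graph of \cite{D2}. The \emph{closure} of $\al$ is the system of size $n+r$ obtained by appending $r$ letters $-1$ to both $a$ and $b$.

\begin{thm}\label{t:char}
Closure is a bijection from the idempotents of $D_r(\K_n)$ to the systems of size $n+r$ whose last $r$ points lie on distinct loops. The closure of an idempotent $\al$ has $r+\tau(\al)$ components. In particular,
\[
e(D_r(\K_n))=h(n+r,0)^2\,q_r(n+r).
\]
\end{thm}

\begin{proof}
The non-transversals of $\al$ are blocks of $\al^2$, and there is only one planar way to pair $r$ upper points with $r$ lower points. So $\al^2=\al$ if and only if $\rank(\al^2)=r$; that is, if and only if every defect of $a$ is joined by a path (possibly of length $0$) to a defect of $b$. These paths are disjoint, so they then join the $i$th defect of $a$ to the $i$th defect of $b$. In the closure, both of these defects are matched with $n+r+1-i$. Thus the $r$ paths become distinct loops, and the other $\tau(\al)$ components are unchanged.

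Conversely, suppose the last $r$ points of a system lie on distinct loops. None is a singleton and no two are joined by an arc, so both words end in $r$ letters $-1$. Deleting these points turns the $r$ loops into paths of the required kind.
\end{proof}

\begin{lemma}\label{l:adj}
In a Jones system, if two of the points $1,\dots,r$ lie on the same loop, then so do two adjacent ones.
\end{lemma}

\begin{proof}
Choose such points $x<y$ with $y-x$ minimal. If $y-x\geq2$, the loop through $x+1$ crosses the segment $[x,y]$ exactly once. It then separates $x$ from $y$, which is impossible.
\end{proof}

\begin{prop}\label{p:tail}
There is a constant $\theta<1$ such that $e(D_r(\K_n))=O(\theta^rs^{2n}n^{-3})$, uniformly in $n\geq1$ and $r$.
\end{prop}

\begin{proof}
Take an idempotent of rank $r$, with halves $(a,b)$, and choose $j$ of the defects of $a$. Immediately before each of them insert two new points, making them defects of $a$ and joining them by an arc of $b$. The new pairs are the only components containing two defects of $a$, so we can recover both the idempotent and the chosen defects. Hence
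\[
\binom rj e(D_r(\K_n))\leq h(n+2j,r+2j)\,h(n+2j,r)=O\big((r+1)^2s^{2n+4j}n^{-3}\big).
\]
Multiplying by $s^{-4j}$ and summing over $0\leq j\leq r$ gives
\[
(1+s^{-4})^r\,e(D_r(\K_n))=O\big((r+1)^3s^{2n}n^{-3}\big).\qedhere
\]
\end{proof}

\section{Long paths in random systems}\label{s:long}

To show that $q_r(N)$ converges, we must show that the event defining it can usually be decided by following short paths. All estimates in this section are uniform in $N$.

\subsection{The Motzkin case}

\begin{lemma}\label{l:motz}
In a random Motzkin system, the component of a given point has more than $L$ points with probability $O(1/L)$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to count the systems in which the walk that leaves the point $1$ by its upper arc visits at least $L/2$ other points. Choose one such point $y$, and split it into two adjacent points. The left one keeps the upper arc of $y$ and is a lower singleton, while the right one keeps the lower arc and is an upper singleton. In the new system the walk from $1$ stops at one of these two points, and its last arc tells us which. So the original system and $y$ can be recovered. The count is therefore at most $2|\Sigma_{N+1}|/L$, and we apply \eqref{e:ratio}.
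\end{proof}

\subsection{The Jones case}

Here loops cannot be cut, and we instead use percolation. The next lemma is a finite version of the argument of Aizenman, Kesten and Newman \cite{AKN}, in the form of Hutchcroft's two-ghost inequality \cite{Hut}. An edge \emph{touches} a cluster if it has an end in it.

\begin{lemma}\label{l:perc}
Let each of the $m$ edges of a finite multigraph be open independently with probability $1/2$, and let $K\geq1$. The expected number of edges joining two distinct open clusters, each touched by at least $K$ edges, is at most $10mK^{-1/2}$.
\end{lemma}

\begin{proof}
Put $\sigma_e=1$ if $e$ is closed and $\sigma_e=-1$ otherwise. For a cluster $C$, let $k(C)$ be the number of edges touching it, and $S(C)$ the sum of $\sigma_e$ over these edges. Put $\phi(k)=\min(k/K,1)$ and
\[
Z_e=\sigma_e\sum_{C\text{ touched by }e}\phi(k(C)).
\]
Condition on all edges other than $e$. If the ends of $e$ are connected without $e$, then $Z_e$ has mean $0$. Otherwise its mean is $\frac12(\phi(k_1)+\phi(k_2)-\phi(k_{12}))$, where $k_1,k_2$ refer to the two clusters when $e$ is closed, and $k_{12}\leq k_1+k_2$ to their union when $e$ is open. This mean is non-negative, and equals $\frac12$ if $k_1,k_2\geq K$. So the expectation in the statement is at most
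\[
\sum_e\Ex Z_e=\Ex\sum_C\phi(k(C))S(C)\leq\sum_v\deg(v)\,\Ex\frac{|S(C_v)|}{\max(k(C_v),K)}.
\]
Here $C_v$ is the cluster of $v$, and we used $k(C)\leq\sum_{v\in C}\deg(v)$.

Reveal the edges touching $C_v$ one at a time. This exhibits $S(C_v)$ as a simple random walk evaluated at the stopping time $k(C_v)$. Hence $\Ex[S(C_v)^2;\,k(C_v)\leq t]\leq t$. By the Cauchy--Schwarz inequality, each expectation in the last sum is at most
\[
\sum_{j\geq0}\frac{(2^{j+1}K)^{1/2}}{2^jK}<5K^{-1/2}.\qedhere
\]
\end{proof}

A \emph{bubble} in a Jones system is a loop consisting of two cyclically adjacent points. A \emph{run} is a maximal cyclic interval of points not in bubbles. A \emph{switch} is a run of exactly four points $p_1,p_2,p_3,p_4$ whose internal arcs are precisely the lower arc $p_1p_2$ and one of the upper arcs $p_2p_3$ or $p_3p_4$; see Figure \ref{f:switch}. To \emph{flip} a switch is to exchange these two states, moving the end of one outgoing upper arc between $p_4$ and $p_2$.

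\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \o in {0,7}{
 \draw[dotted] (\o+.4,0)--(\o+4.6,0);
 \foreach \x in {1,2,3,4}{\fill (\o+\x,0) circle (.08); \node at (\o+\x,-1.3) {$p_{\x}$};}
 \draw (\o+1,0) arc (180:360:.5);
 \draw (\o+1,0)--(\o+1,.9);
 \draw (\o+3,0)--(\o+3,-.9);
 \draw (\o+4,0)--(\o+4,-.9);}
\draw (2,0) arc (180:0:.5); \draw (4,0)--(4,.9);
\draw (10,0) arc (180:0:.5); \draw (9,0)--(9,.9);
\end{tikzpicture}
\caption{The first and second states of a switch.}\label{f:switch}
\end{figure}

A flip changes neither the bubbles nor the internal arcs of any other run. So it preserves the set of switches, and flips at different switches commute. Thus $\Sigma_N$ splits into orbits, and on each orbit the states of the switches are independent and uniform.

\begin{lemma}\label{l:few}
For $K\geq1$ and $L\geq3$, the probability that the loop through a given point has at least $L$ points but meets at most $K$ switches is $O(K/L)$.
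\end{lemma}

\begin{proof}
Let the point be $1$, and choose $y\neq1$ on its loop. Replace $y$ by nine points: a bubble, points $p_1,\dots,p_4$, another bubble, and a point $p_5$. Attach the upper arc of $y$ to $p_1$ and its lower arc to $p_3$. Add the lower arc $p_1p_2$, the upper arc $p_2p_3$, and both arcs $p_4p_5$. Then $p_1,\dots,p_4$ is a switch met by the loop through $1$.

The run containing $y$ has been replaced by at most three runs, and the other runs are unaffected. So this loop now meets at most $K+3$ switches. The new system and the inserted switch determine the old system and $y$. Hence the number of systems in question is at most $(K+3)|\Sigma_{N+8}|/(L-1)$.
\end{proof}

\begin{lemma}\label{l:sep}
The probability that four given consecutive points form a switch, with $p_1$ and $p_4$ on different loops that each meet at least $K$ switches, is $O(K^{-1/2})$.
\end{lemma}

\begin{proof}
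Fix an orbit. Enclose the switches in small disjoint discs, so that all systems in the orbit have the same drawing outside the discs. Colour the regions between the loops alternately black and white. This colouring may also be fixed outside the discs. Call the components of the complement of the loops and discs \emph{cells}.

The boundary of each disc has four sectors, alternately black and white. In one state of the switch the black sectors are connected inside the disc, and in the other the white ones are. Form a multigraph whose vertices are the black cells, with one edge for each switch, joining the cells at its black sectors. Call the edge open if these sectors are connected inside the disc. This is percolation with parameter $1/2$, and its clusters are the black regions. Define a white multigraph in the same way.

Suppose the two strands of a switch lie on different loops, and that the part of the disc between them is white, say. Either loop separates the two black sectors, so these belong to different black regions. Each of these regions borders the whole of one of the two loops, and so is touched by every switch which that loop meets. By Lemma \ref{l:perc}, applied to both multigraphs, the expected number of switches as in the statement is $O(NK^{-1/2})$. Rotation invariance completes the proof.
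\end{proof}

\begin{prop}\label{p:two}
In the Jones case, $\Prob_N\big(L<\dist(1,2)<\infty\big)=O(L^{-1/3})$.
\end{prop}

\begin{proof}
We may assume $L\geq3$. Suppose the event occurs. Every arc joins points of opposite parity. So the loop through $1$ and $2$ consists of a path from the upper arc at $1$ to the upper arc at $2$, and a similar path for the lower arcs. Both paths have length greater than $L$.

Replace $1,2$ by a bubble, a switch in its second state, and another bubble. Attach the old upper arcs to $p_1,p_2$ and the old lower arcs to $p_3,p_4$. This is an injection into $\Sigma_{N+6}$. In the image, $p_1$ and $p_4$ lie on different loops, each with at least $L$ points. By \eqref{e:ratio} and Lemmas \ref{l:few} and \ref{l:sep}, the probability is $O(K/L+K^{-1/2})$. Take $K=L^{2/3}$.
\end{proof}

\section{Asymptotic enumeration of idempotents}\label{s:enum}

\subsection{The planar monoids}\label{ss:planar}

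\begin{prop}\label{p:lim}
In both cases, $q_r(N)=q_r+O(rN^{-1/27})$ uniformly for $r\leq\log N$.
\end{prop}

\begin{proof}
We may assume $r\geq1$. In the Jones case, let $A_L$ be the event that no two of $1,\dots,r$ are within distance $L$. In the Motzkin case, let it be the event that they lie on distinct cycles of length at most $L$. By Lemma \ref{l:adj} and Proposition \ref{p:two} in the first case, and Lemma \ref{l:motz} in the second,
\[
q_r(N)=\Prob_N(A_L)+O(rL^{-1/3}).
\]

For $w\geq\max(r,L+1)$, let $A_{L,w}$ be the same event, evaluated after deleting all arcs not contained in the window $\{1-w,\dots,r+w\}$. In a finite system, points are taken modulo $N$. The upper arc at $1$ ends at $j+1$ with probability
\[
h(j-1,0)\,h(N-j-1,0)/h(N,0)=O\big(\min(j,N-j)^{-3/2}\big).
\]
So the arc at a given point spans a cyclic distance greater than $\ell$ with probability $O(\ell^{-1/2})$.

Regard $a$ and $b$ as involutions fixing the singletons. The points within distance $L$ of $x$ are its images under $2L+1$ alternating products of $a$ and $b$. Each product is a permutation, so it takes a uniformly random point to a uniformly random point. By rotation invariance, except with probability $O(rL^{3/2}w^{-1/2})$, every arc with an end within distance $L$ of $1,\dots,r$ spans at most $w/(L+1)$. In that case these arcs lie in the window, and $A_L$ and $A_{L,w}$ agree.

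Next, suppose the window has $v\leq\frac12\sqrt N$ points. The restriction of $a$ to it is a half-diagram, whose defects are the ends of the arcs that leave it. By Lemma \ref{l:h}, a given half-diagram of rank $t$ occurs with probability
\[
h(N-v,t)/h(N,0)=(t+1)s^{-v}\big(1+O(v^2/N)\big).
\]
In the infinite system it occurs with probability exactly $(t+1)s^{-v}$, since its defects must carry some letters $-1$ followed by some letters $+1$. The same holds for $b$, independently. Altogether, for $6w\leq\sqrt N$,
\begin{equation}\label{e:approx}
q_r(N)=\Prob_\infty(A_{L,w})+O\big(rL^{-1/3}+rL^{3/2}w^{-1/2}+w^2/N\big).
\end{equation}

Letting $N$, $w$ and $L$ tend to infinity in that order shows that $q_r(N)\to q_r$. Letting only $N$ tend to infinity then shows that \eqref{e:approx} also holds with $q_r$ on the left. Compare the two estimates with $L=\lfloor N^{1/9}\rfloor$ and $w=L^4$.
\end{proof}

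We can now prove the main result.

\begin{thm}\label{t:main}
The series
\[
\kappa_0=\frac8\pi\sum_{r\text{ even}}4^rq_r^\J,\qquad
\kappa_1=\frac8\pi\sum_{r\text{ odd}}4^rq_r^\J,\qquad
\kappa_\M=\frac{27}{4\pi}\sum_{r\geq0}9^rq_r^\M
\]
have positive terms and converge geometrically. There is a constant $\delta>0$ such that
\begin{itemize}
\item[\emph{(i)}] $e(\J_n)=\big(\kappa_{n\bmod2}+O(n^{-\delta})\big)\,4^n/n^3$,
\item[\emph{(ii)}] $e(\M_n)=\big(\kappa_\M+O(n^{-\delta})\big)\,9^n/n^3$,
\item[\emph{(iii)}] $e(\PP_n)=\big(\kappa_0/8+O(n^{-\delta})\big)\,16^n/n^3$.
\end{itemize}
\end{thm}

\begin{proof}
Let $r\leq\log n$, with $r\equiv n\pmod2$ in the Jones case. Theorem \ref{t:char}, Lemma \ref{l:h} and Proposition \ref{p:lim} give
\begin{equation}\label{e:rank}
e(D_r(\K_n))=\gamma^2\,\frac{s^{2n}}{n^3}\,s^{2r}\big(q_r+O((r+1)n^{-1/27})\big).
\end{equation}
Fixing $r$ and comparing with Proposition \ref{p:tail}, we see that $s^{2r}q_r=O(\theta^r)$. This proves convergence.

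Put $R=\lfloor\log n/(108\log s)\rfloor$, so that $s^{2R}\leq n^{1/54}$. Summing \eqref{e:rank} over $r\leq R$ produces a relative error $O(n^{-1/54}\log n)$. The terms with $r>R$, both in $e(\K_n)$ and in the series, contribute a relative error $O(\theta^R)$. This proves (i) and (ii). Part (iii) follows from $\PP_n\cong\J_{2n}$.
\end{proof}

\begin{rem}
All implied constants are effective, so $\kappa_0,\kappa_1,\kappa_\M$ are computable real numbers. By \eqref{e:rank} and Proposition \ref{p:tail}, the rank of a random idempotent has a limiting distribution, proportional to $s^{2r}q_r$, with an exponential tail. In the Jones case the limit is taken along $n$ of fixed parity, and $r$ has that parity.
\end{rem}

\subsection{The partition, Brauer and partial Brauer monoids}

Now let $\K_n$ be $\P_n$, $\B_n$ or $\PB_n$. We recall the following from \cite[Sections 3, 4 and 6]{D1}. A partition induces an equivalence on each of its rows, and is \emph{irreducible} if the join of these two equivalences is universal. The idempotents are precisely the direct sums of irreducible elements of rank $0$ or $1$, and $\tau$ counts the summands of rank $0$. Let $c_i(n)$ be the number of irreducible elements of rank $i$ in $\K_n$. In $\B_n$ and $\PB_n$, $c_1(n)$ is $n!$ for odd $n$ and $0$ for even $n$. In $\B_n$, $c_0(n)$ is $(n-1)!$ for even $n$ and $0$ for odd $n$; in $\PB_n$ it is larger by $n!$.

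For $\P_n$, the numbers $c_i(n)$ are obtained in \cite{D1} from a recurrence in three parameters. This can be replaced by a closed expression in the formal power series
\[
A(z)=\sum_{n\geq0}B(n)^2\frac{z^n}{n!}\qquad\text{and}\qquad H(z)=\sum_{n\geq0}B(n)B(n+1)\frac{z^n}{n!}.
\]

\begin{thm}\label{t:egf}
We have
\[
\sum_{n\geq0}\frac{z^n}{n!}\sum_{\al=\al^2\in\K_n}u^{\rank(\al)}v^{\tau(\al)}=\exp\big(vC_0(z)+uC_1(z)\big),
\]
where $C_0$ and $C_1$ are given by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
&C_0&C_1\\\hline
\P_n&\log A&A'/A-(H/A)^2\\
\B_n&-\frac12\log(1-z^2)&z/(1-z^2)\\
\PB_n&z/(1-z)-\frac12\log(1-z^2)&z/(1-z^2).
\end{array}
\]
\end{thm}

\begin{proof}
The exponential formula gives the identity with $C_i=\sum_{n\geq1}c_i(n)z^n/n!$, and the last two rows follow. For $\P_n$, let $T_n(x)$ enumerate the equivalences on $n$ points by their number of classes, and put $F=\sum_nT_n(x)T_n(y)z^n/n!$. Then $\log F$ enumerates the pairs with universal join. An irreducible element of rank $1$ is such a pair with one marked class in each equivalence. So $C_0=\log F$ and $C_1=\partial_x\partial_y\log F$, evaluated at $x=y=1$. Since $T_n'(1)=B(n+1)-B(n)$, at this point we have
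\[
F=A,\qquad F_x=F_y=H-A,\qquad F_{xy}=A'-2H+A.
\]
The first row follows.
\end{proof}

\begin{thm}\label{t:nonplanar}
We have $e(\P_n)=B(n+1)^2\big(1+O(n^{-1}\log^2n)\big)$, and
\[
e(\B_n)\sim\frac{n!\,\mathrm e^{\sqrt{2n}}}{\sqrt{8\pi n}},\qquad
e(\PB_n)\sim\frac{n!\,\mathrm e^{\sqrt{6n}}}{\sqrt{8\pi\mathrm e\,n}}.
\]
\end{thm}

\begin{proof}
Put $b_n=B(n+1)^2$ and $g_j=b_j/(jb_{j-1})$. The standard estimate $B(j+1)/B(j)\sim j/\log j$ gives $g_j\sim j/\log^2j$. For $m\leq n/2$,
\[
\binom nm\frac{b_mb_{n-m}}{b_n}=\prod_{j=1}^m\frac{g_j}{g_{n-m+j}},\qquad\text{where }n-m+j\geq\max(2j,n/2).
\]
For large $n$ every factor is at most $2/3$, and the first is $O(n^{-1}\log^2n)$. Hence
\[
\varepsilon_n:=\sum_{m=1}^{n-1}\binom nm\frac{b_mb_{n-m}}{b_n}=O(n^{-1}\log^2n).
\]

There are $B(n+1)$ equivalences on $n$ points with at most one marked class, so $c_0(n)+c_1(n)\leq b_n$. Splitting off the summand containing the point $1$ gives
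\[
e(\P_n)/b_n\leq1+\varepsilon_n\max_{j<n}e(\P_j)/b_j.
\]
So these ratios are bounded, and thus at most $1+O(\varepsilon_n)$. Conversely, a pair of equivalences, each with one marked class, either has universal join or splits along a non-empty proper subset. So $c_1(n)\geq(B(n+1)-B(n))^2-\varepsilon_nb_n$, which gives the lower bound.

For the other monoids, put $u=v=1$ and $z=\mathrm e^{-t}$ in Theorem \ref{t:egf}. As $t\to0$ with positive real part, the generating function is $(2t)^{-1/2}\mathrm e^{\lambda/t+\nu}(1+O(t))$. Here $(\lambda,\nu)=(\frac12,0)$ for $\B_n$, and $(\frac32,-\frac12)$ for $\PB_n$. Apply Cauchy's formula on $t=\sigma+\mathrm iy$, with $\sigma=\sqrt{\lambda/n}$ and $|y|\leq\pi$. For $|y|\leq\sigma^{7/5}$ the integrand is
\[
(1+o(1))(2\sigma)^{-1/2}\exp\big(\nu+2\sqrt{\lambda n}-\lambda y^2/\sigma^3\big).
\]
This range contributes $(1+o(1))\,\mathrm e^{\nu+2\sqrt{\lambda n}}/\sqrt{8\pi n}$ to the coefficient of $z^n$.

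The real part of $z/(1-z)$ decreases with $|y|$. That of $z/(1-z^2)$ decreases for $|y|\leq\pi/2$, and is negative thereafter. Also $|1-z^2|^{-1/2}=O(\sigma^{-1/2})$. So on the remaining range the integrand is smaller than at $y=0$ by a factor $O(\exp(-\lambda\sigma^{-1/5}))$, and its contribution is negligible.
\end{proof}

\section{Exact enumeration of planar idempotents}\label{s:exact}

We now count the systems of Theorem \ref{t:char} exactly. The idea is to decompose each system along a canonical spanning tree with small cuts, and to build all systems at once by dynamic programming.

Fix an even $N\geq4$, and put $k=\lceil\sqrt N\rceil$ and $W=2k+1+2N/k$. Adding the $N$ \emph{equatorial} edges $\{x,x+1\}$ (modulo $N$) to a Jones system gives a connected $4$-regular plane multigraph $G$, with $2N$ edges and $N+2$ faces. Its dual $G^*$ is bipartite, and we identify the edges of $G$ and $G^*$. The \emph{name} of an edge consists of its ends and its kind (upper, lower or equatorial). We fix a linear order on names.

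The \emph{root} is the face above the equatorial edge $\{N,1\}$. Let $d(f)$ be the distance in $G^*$ from the root to $f$. The values of $d$ on the two sides of an edge differ by $1$, and the larger is the \emph{level} of the edge. For $0\leq i<k$, let $n_i$ be the number of edges of level congruent to $i$ modulo $k$. The \emph{index} of the system is the least $i$ minimising $n_i$.

Given $i$, we call the levels congruent to $i$, and their edges, \emph{special}. The \emph{$i$-order} lists the special edges first and then the others by increasing level, with ties broken by name. The \emph{fundamental cut} of an edge $e$ of a spanning tree $T$ consists of all edges between the two components of $T-e$.

\begin{lemma}\label{l:tree}
Let $i$ be the index of a system. Then $G$ has exactly one spanning tree in which every edge is the last of its fundamental cut in the $i$-order. Each fundamental cut of this tree has at most $W$ edges.
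\end{lemma}

\begin{proof}
The first assertion characterises the maximum spanning tree $T$. The remaining edges form the minimum spanning tree $T^*$ of $G^*$, and the fundamental cuts of $T$ are the fundamental cycles of $T^*$. There are at most $2N/k$ special edges. So it suffices to show that each such cycle has at most $2k+1$ other edges.

A \emph{cluster} is a component of the spanning subgraph of $G^*$ formed by the special edges. Its \emph{height} is the least value of $d$ on it. Since $k\geq2$, a cluster is a single vertex or consists of edges of one level. The greedy algorithm for $T^*$ first chooses a spanning tree of every cluster. Then, for $j=1,2,\dots$, it attaches each cluster of height $j$ by exactly one \emph{parent edge}, of level $j$, to a vertex with $d=j-1$.

Let $e\notin T^*$. If $e$ is special, its cycle lies in one cluster. Otherwise let $j$ be its level. If no level from $1$ to $j$ is special, then both ends of $e$ reach the cluster of the root along at most $k$ parent edges, and we are done. So let $\ell<j$ be the greatest special level below $j$. Let $U$ be the component containing $e$ of the subgraph of $G^*$ induced by $\{f:d(f)\geq\ell\}$. From either end of $e$, we follow at most $k$ parent edges, and paths within clusters, to reach a vertex of $U$ with $d=\ell$. Such a vertex is incident with an edge leaving $U$. It remains to show that all edges leaving $U$ lie in one cluster.

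These edges have level $\ell$. Both $U$ and its complement are connected, since a shortest path to the root from outside $U$ avoids $U$. So the edges leaving $U$ form a minimal cut of $G^*$, and hence a cycle of $G$. Around a vertex of $G$, the values of $d$ read $(t,t+1,t,t+1)$ or $(t,t+1,t+2,t+1)$. In either case, the edges of any one level at that vertex form a connected subgraph of $G^*$. So consecutive edges of the cycle lie in the same cluster, as required.
\end{proof}

Next we encode the global features of a system by labels. A \emph{configuration} consists of the equatorial edges and two arbitrary perfect matchings of $\{1,\dots,N\}$, called upper and lower. Each edge carries a bounded number of labels, from a set of size $N^{O(1)}$. A \emph{local condition} at $x$ depends only on $x$ and its four labelled edges. A label of a point is stored on all its edges, and a label of a face on all the edge-sides bordering it; agreement of these copies is a local condition. We use three kinds of label.
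\begin{itemize}
\item[(a)] The equatorial edge $\{x,x+1\}$ carries an integer $t_x\geq0$, with $t_0=t_N=0$. We require $t_x-t_{x-1}$ to be $1$ if the upper partner of $x$ exceeds $x$, and $-1$ otherwise. The upper arc at $x$ must carry $\max(t_{x-1},t_x)$. The lower arcs are treated likewise.
\item[(b)] Each face $f$ carries an integer $d(f)\geq0$, which is $0$ at the root and differs by $1$ across each edge. Each non-root face also carries a name $p(f)$. If $d$ decreases from $f$ across $e$, we require that $e$ does not precede $p(f)$, and we call $e$ \emph{marked} if its name is $p(f)$.
\item[(c)] Each point carries integers $c(x)\geq x$ and $\rho(x)\geq0$, where $c$ agrees at the two ends of each arc. We require $\rho(x)=0$ if $c(x)=x$. Otherwise $\rho(x)$ must be $1$ more than the least value of $\rho$ at the two partners of $x$.
\end{itemize}

\begin{lemma}\label{l:labels}
Forgetting the labels is a bijection to $\Sigma_N$ from the configurations that satisfy these local conditions and have $N+1$ marked edges. In such a configuration, $d$ is the distance from the root, and $c(x)$ is the largest point on the loop of $x$.
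\end{lemma}

\begin{proof}
By (a), each rise of the sequence $(t_x)$ is matched with a later fall between the same two values. These rises and falls alternate, beginning with a rise, so each is matched with the next. Thus both matchings are the non-crossing bracket matchings, and the labels in (a) are forced.

In (b), each of the $N+1$ non-root faces accounts for at most one marked edge. So each accounts for exactly one, and has a neighbour with smaller $d$. Hence $d$ is the distance from the root, and $p(f)$ names the first edge across which $d$ decreases from $f$.

In (c), following decreasing values of $\rho$ leads from $x$ to $c(x)$. So $c(x)$ lies on the loop of $x$ and is its largest point, and $\rho(x)=\dist(x,c(x))$. Conversely, every system admits the labels just described.
\end{proof}

\begin{thm}\label{t:alg}
For $\K_n=\J_n$ or $\M_n$, the number of idempotents of $\K_n$ with any given values of $\rank$ and $\tau$ can be computed in time $n^{O(\sqrt n)}$. In particular, so can $e(\J_n)$, $e(\M_n)$, $e(\PP_n)$ and the meander number $\mu_n$.
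\end{thm}

\begin{proof}
Consider $\J_n$ and rank $r$, and put $N=n+r$. Add the local condition $c(x)=x$ at each of the last $r$ points; this says that they lie on distinct loops. Give a configuration a monomial weight in $k+2$ variables, recording $n_0,\dots,n_{k-1}$, the number of marked edges, and the number of points with $c(x)=x$. By assigning each edge to its smaller end, we write this weight as a product of factors determined locally at the points.

Fix $i$, which determines the order on labelled edges. Call a spanning tree \emph{good} if each of its fundamental cuts has at most $W$ edges, the last of which is the tree edge. We will compute the total weight of pairs consisting of a configuration satisfying the local conditions and a good tree. We then retain the terms with $N+1$ marked edges and index $i$, and sum over $i$. By Lemmas \ref{l:tree} and \ref{l:labels}, this counts each required system once, according to its number of loops. Theorem \ref{t:char} then gives the answer.

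We root all trees at $N$. A \emph{state} is a pair $(S,F)$, where $\emptyset\neq S\subseteq\{1,\dots,N-1\}$, and $F$ is a set of at most $W$ labelled edges leaving $S$, including all the equatorial edges that do so. Since $F$ determines $S$, there are $N^{O(W)}$ states. Let $x\in S$ be the end of the last edge of $F$. Let $Z(S,F)$ be the total weight, taken over the points of $S$, of all ways to choose
\begin{itemize}
\item labelled edges inside $S$ which, together with $F$, give each point of $S$ its four edges and satisfy its local conditions; and
\item a spanning tree of $S$, rooted at $x$, such that for each $y\neq x$ at most $W$ edges leave the subtree at $y$, and the last of them is the tree edge from $y$ to its parent.
\end{itemize}

Deleting $x$ from such a tree gives at most three smaller states. So $Z(S,F)$ is a sum over the following data: four labelled edges at $x$ satisfying its local conditions, and an unordered family of at most three states $(S_j,F_j)$. The $S_j$ must partition $S\setminus\{x\}$, and the last edge of $F_j$ must join $S_j$ to $x$. Moreover, among all the edges in $F$, in the $F_j$ and chosen at $x$, those leaving $S$ must be exactly $F$, those leaving $S_j$ exactly $F_j$, and those at $x$ exactly the chosen four. The summand is the factor at $x$ times $\prod_jZ(S_j,F_j)$. The total weight is given by the same formula with $S=\{1,\dots,N\}$, $F=\emptyset$, $x=N$ and at most four smaller states.

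Each sum has $N^{O(W)}$ terms. Each polynomial has $N^{O(k)}$ monomials, with coefficients of $O(N\log N)$ bits. Since $N\leq2n$, the running time is $n^{O(\sqrt n)}$.

For $\M_n$, replace the letters $+1,0,-1$ by $(+1,+1),(+1,-1),(-1,-1)$. This identifies the Motzkin systems of size $N$ with the Jones systems of size $2N$ in which neither word has $(-1,+1)$ in positions $(2x-1,2x)$ for any $x$. The restriction is local if each point carries its letters as labels. The new loops bound a thickening of the old system, so a cycle gives two loops and a path gives one. Hence the last $r$ old points lie on distinct cycles if and only if the last $2r$ new points lie on distinct loops. To count the old components, we use a second set of labels as in (c), in which $2x-1$ and $2x$ are also regarded as partners. The rest is unchanged.

Finally, $\mu_n$ is the number of idempotents of $\J_{2n-1}$ with rank $1$ and $\tau=0$.
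\end{proof}

\section{Idempotents in diagram algebras}\label{s:alg}

Let $\xi$ be an element of a field. In the algebra with basis $\K_n$ and parameter $\xi$, the square of a basis element $\al$ is $\xi^{\tau(\al)}\al^2$. Write $e^\xi(\K_n)$ for the number of idempotent basis elements. If $\xi$ has finite multiplicative order $M$, these are the idempotents of $\K_n$ with $M\mid\tau(\al)$. Otherwise they are those with $\tau(\al)=0$, and for $\J_n$ they correspond to the idempotents of the Kauffman monoid.

For $\J_n$ and $\M_n$, Theorem \ref{t:alg} computes $e^\xi(\K_n)$ in both cases. For $\P_n,\B_n,\PB_n$, Theorem \ref{t:egf} shows that the idempotent basis elements of rank $r$ have exponential generating function
\[
\frac{C_1(z)^r}{r!}\cdot\frac1M\sum_{\zeta\in\mathbb C,\ \zeta^M=1}\mathrm e^{\zeta C_0(z)}
\qquad\text{or}\qquad\frac{C_1(z)^r}{r!},
\]
respectively. This covers the roots of unity, which were left out of the recurrences in \cite[Section 6]{D1}. We conclude with the asymptotic behaviour of the planar algebras.

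\begin{thm}\label{t:root}
If $\xi$ has finite order $M$, and $\K_n$ is $\J_n$ or $\M_n$, then
\[
e^\xi(\K_n)=\frac{e(\K_n)}M\Big(1+O_M\Big(\frac{\log n}n\Big)\Big).
\]
\end{thm}

\begin{proof}
Divide the first $4\lfloor n/4\rfloor$ points into consecutive quadruples. Call a quadruple \emph{closed} if both halves of $\al$ restrict to perfect matchings on it. A closed quadruple has four possible fillings, with $1,1,2,2$ loops, and changing the filling preserves idempotency. Let $\zeta\neq1$ be a complex $M$th root of unity. Given the positions of the $g$ closed quadruples and everything outside them, the mean of $\zeta^{\tau(\al)}$ has modulus $|(1+\zeta)/2|^g$.

Inserting a closed quadruple in any of the $\lfloor n/4\rfloor+1$ possible places gives an idempotent of $\K_{n+4}$ with exactly one more closed quadruple. So at most $4(Y+1)e(\K_{n+4})/n$ idempotents have $g\leq Y$. By Theorem \ref{t:main}, this is a proportion $O((Y+1)/n)$. Taking $Y$ to be a large multiple of $\log n$, we see that $\zeta^{\tau(\al)}$ has mean $O_M(n^{-1}\log n)$. Now average over all $M$th roots of unity.
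\end{proof}

\begin{thm}\label{t:kauf}
If $\xi$ is not a root of unity, then $e^\xi(\M_n)=e^\xi(\J_n)$, this number is non-decreasing in $n$, and
\[
\mu_m\leq e^\xi(\J_{2m-1})\leq m^2\mu_m.
\]
Hence $e^\xi(\J_n)^{1/n}\to\sqrt\mu$, where $\mu=\lim\mu_m^{1/m}$ is the meander constant \emph{\cite{AP}}.
\end{thm}

\begin{proof}
In an idempotent, a singleton lies in a component counted by $\tau$. This gives the first assertion. Appending a point that is a defect of both halves gives the second. The lower bound counts the elements of rank $1$, as in \cite{D2}.

For the upper bound, let $\al\in\J_{2m-1}$ be an idempotent with $\tau(\al)=0$ and rank $r$, which is odd. Append the point $2m$ as a defect of both halves. The picture now consists of $r+1$ paths, which we number from left to right. Above the line, join path $i$ to path $r+2-i$. Below it, join path $i$ to path $r-i$ for $i<r$, and path $r$ to path $r+1$. The new arcs create no crossings. A lower arc followed by an upper arc leads from path $i<r$ to path $i+2$, and from path $r$ to path $1$. So the result is a system of size $2m$ with one loop.

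No old arc covers a defect. Thus the new upper arcs are one arc together with all the arcs enclosing it, and this also determines $r$. The new lower arcs are the arc at $2m$ and, if $r>1$, one further arc together with all the arcs enclosing it. So each system arises from at most $m^2$ idempotents.
\end{proof}

\section{Calculated values}\label{s:val}

Table \ref{tab} normalises the values in Sequences A225798, A281438 and A005315 of \cite{OEIS}, with $\mathrm{Cat}_m=h(2m,0)$ the $m$th Catalan number. By Theorem \ref{t:main}, its first two rows converge to $\pi\kappa_0/8$ and $\pi\kappa_1/32$. By Theorem \ref{t:kauf}, the last row lies between $1$ and $m^2$. The values suggest that it is bounded, but we have not proved this.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c||rrr|}
\hline
$m$&5&10&15\\\hline\hline
$e(\J_{2m})/\mathrm{Cat}_m^2$&5.070&6.659&7.359\\
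$e(\J_{2m-1})/\mathrm{Cat}_m^2$&1.701&2.004&2.120\\
$e^\xi(\J_{2m-1})/\mu_m$&2.492&3.323&3.689\\\hline
\end{tabular}
\caption{Normalised numbers of idempotents, where $\xi$ is not a root of unity.}\label{tab}
\end{table}

\end{document}
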